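\documentclass[]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dv}{div}

\title{Classification of solutions for some semilinear PDEs on $H^1(e^{|x|^2/4},\mathbb{R}^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

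\begin{document}
\maketitle

\begin{abstract}
We study the self-similar profiles of the heat equation with absorption and of the defocusing critical nonlinear Schr\"odinger equation. Both solve an equation of the form
\[
-\Delta u-\frac{x}{2}\cdot\nabla u=\nu u-g(|x|)|u|^{p-1}u,\qquad x\in\R^d.
\]
Breden and Chu enclosed individual profiles of these two equations, one of them non-radial, for $d=2$ and fixed parameters. We determine all the profiles in the Gaussian weighted Sobolev space, for every $d\geq2$ and every $\nu$ up to the third eigenvalue of the linear part. Up to symmetries, the only non-zero ones are a ground state, a dipole and, for the Schr\"odinger equation, a vortex. They are all non-degenerate, we compute their Morse indices, and the range of $\nu$ is optimal. The proof reduces the problem to the study of one angle and does not use a computer.
\end{abstract}

\begin{center}
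{\bf \small Keywords} \\ \vspace{.05cm}
{\small Self-similar solutions $\cdot$ Non-radial solutions $\cdot$ Exact multiplicity $\cdot$ Morse index $\cdot$ Weighted Sobolev spaces}
\end{center}

\begin{center}
{\bf \small Mathematics Subject Classification (2020)} \\ \vspace{.05cm}
{\small 35C06 $\cdot$ 35J61 $\cdot$ 35A02 $\cdot$ 35B06 $\cdot$ 35Q55}
\end{center}

\section{Introduction}

Self-similar solutions describe the large-time behaviour of many evolution equations on $\R^d$, and their profiles solve elliptic problems. Such profiles can be constructed by shooting when they are radial~\cite{BPT}, or by variational methods in weighted Sobolev spaces~\cite{EK,KW}. It is usually harder to show that all of them have been found, because a profile which changes sign or takes complex values need not have any symmetry.

Computer-assisted proofs give information of another kind. Breden and Chu~\cite{BC} developed a Newton--Kantorovich method which encloses a profile, radial or not, with great accuracy. Each enclosure concerns one value of the parameters, and gives uniqueness in a small ball of a space of symmetric functions.

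Our aim is to describe the entire solution set of the two equations which appear in the main theorems of~\cite{BC}. Throughout, $d\geq2$ and
\[
\cL=-\Delta-\frac{x}{2}\cdot\nabla,\qquad \mu(x)=e^{|x|^2/4},\qquad H^1(\mu)=\{u\in L^2(\mu)\mid \nabla u\in L^2(\mu)\}.
\]
The first three distinct eigenvalues of $\cL$ on $L^2(\mu)$ are $d/2$, $(d+1)/2$ and $(d+2)/2$.

The first example is the heat equation with absorption $\partial_tv=\Delta v-|v|^{p-1}v$. The function $v(t,x)=t^{-1/(p-1)}u(x/\sqrt t)$ solves it when the real profile $u$ satisfies
\begin{equation}\label{eq:heat}
\cL u=\frac{u}{p-1}-|u|^{p-1}u,\qquad u\in H^1(\mu).
\end{equation}
The second example is the Schr\"odinger equation $i\partial_tv+\Delta v-|v|^{4/d}v=0$. Its self-similar solutions in the sense of~\cite{KW} are built from a frequency $\omega\in\R$ and a complex profile $\varphi$ satisfying
\begin{equation}\label{eq:nls}
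-\Delta\varphi+\frac{|x|^2}{16}\varphi+\frac{\omega}{2}\varphi=-\frac12|\varphi|^{4/d}\varphi,\qquad e^{-|x|^2/8}\varphi\in H^1(\mu).
\end{equation}
Equations are understood in the sense of distributions, the nonlinear term being locally integrable. For $d=2$, \cite[Theorem 1]{BC} encloses a positive solution of~\eqref{eq:heat} with $p=5/3$, and \cite[Theorem 2]{BC} encloses a non-radial solution of~\eqref{eq:nls} with $\omega=-5/2$.

We call a solution \emph{non-degenerate} if the kernel of the linearised operator is the tangent space to its orbit under the symmetries of the equation. Its \emph{Morse index} is the number of negative eigenvalues of that operator, counted over $\R$. Our main results are the following.

\begin{thm}\label{thm:heat}
Let $d\geq2$ and $p\geq1+\frac{2}{d+2}$. The non-zero solutions of Eq.~\eqref{eq:heat} are exactly the following.
\begin{itemize}
\item[(i)] If $p<1+\frac2d$, the two functions $\pm u_0$, where $u_0$ is positive and radial.
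\item[(ii)] If $p<1+\frac{2}{d+1}$, the rotations of a single function $u_1$, which is odd in $x_1$, positive for $x_1>0$ and radial in $(x_2,\dots,x_d)$.
\end{itemize}
They are non-degenerate, with Morse indices $0$ and $1$ respectively. For every $1<p<1+\frac{2}{d+2}$, both families still exist, but there is a non-zero solution which belongs to neither.
\end{thm}

\begin{thm}\label{thm:nls}
Let $d\geq2$ and $\omega\geq-\frac{d+4}{2}$. The non-zero complex solutions of Eq.~\eqref{eq:nls} are exactly the functions $e^{i\theta}\varphi_k\circ R$, where $\theta\in\R$, $R\in O(d)$ and $\varphi_k$ is one of the following three functions.
\begin{itemize}
\item[(i)] If $\omega<-\frac d2$, the ground state $\varphi_0$, which is positive and radial.
\item[(ii)] If $\omega<-\frac{d+2}{2}$, the dipole $\varphi_1$, which is odd in $x_1$, positive for $x_1>0$ and radial in $(x_2,\dots,x_d)$.
\item[(iii)] If $\omega<-\frac{d+2}{2}$, the vortex $\varphi_2=e^{i\vartheta}f(\varrho,|(x_3,\dots,x_d)|)$, where $x_1+ix_2=\varrho e^{i\vartheta}$ and $f>0$ for $\varrho>0$.
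\end{itemize}
They are non-degenerate, with Morse indices $0$, $d+1$ and $2$ respectively. For every $\omega<-\frac{d+4}{2}$, the three families still exist, but there is a non-zero solution which belongs to none of them.
\end{thm}

In particular, the solution of~\cite[Theorem 2]{BC} is the dipole, and up to rotations it is the only real non-radial solution of its equation (Corollary~\ref{cor:enclosure}).

\begin{rmk}
The existence of the listed solutions follows from standard arguments, and we do not claim it as new. See~\cite{BPT,EK,KW}, and~\cite{CG} for global branches of dipoles and vortices of~\eqref{eq:nls} when $d=2$. Up to the second eigenvalue, where only (i) occurs, exact counts of this type go back to~\cite{AM}. What is new is that the lists are complete, and their members non-degenerate, on the whole interval between the second and third eigenvalues.

The closest results that we know of are local in the parameter. Gustafson and Phan~\cite{GP} find a dipole and a vortex as the small solutions bifurcating from a triple eigenvalue, for a cubic equation on $\R^3$ with a decaying radial potential. Bonheure, Moreira dos Santos, Parini, Tavares and Weth~\cite{BMPTW} study the sign-changing solutions of the Allen--Cahn equation in a ball or an annulus near the second eigenvalue. For the Neumann problem in a disc, Miyamoto~\cite{Mi} excludes secondary bifurcations from the branch which starts at the second eigenvalue.
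\end{rmk}

\begin{rmk}
The proof combines three ingredients.
\begin{itemize}
\item Projecting the components of a solution onto the first two eigenspaces gives a subspace of a space of dimension $d+1$. The solution minimises the energy among all maps whose projection lies in that subspace. This relies on the convexity of the nonlinear term with respect to the density $|u|^2$, a classical device (compare~\cite{BBL,BO}).
\item Up to rotations, such a subspace is described by one angle. We show that a non-radial solution with a non-zero angle would force the existence of a non-radial local minimiser of the energy.
\item There is no such local minimiser. For real solutions this is a well-known argument. For $d\geq3$ we apply on each sphere $\{|x|=r\}$ the averaging method of Lawson and Simons~\cite{LS}, which Cheng~\cite{Ch} used for the Ginzburg--Landau equation on $\Sp^n$. For complex solutions in the plane we divide by the ground state, as in~\cite{LM}, and use derivatives of the quotient as test functions, in the spirit of Jimbo and Morita~\cite{JM}. The sign then comes from a pointwise inequality for the ground state (Lemma~\ref{lem:kappa}).
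\end{itemize}
The method requires the defocusing sign, and it does not produce numerical approximations.
\end{rmk}

Section~\ref{sec:prelim} sets up a common framework for both equations and proves the classification under an instability hypothesis. Section~\ref{sec:fields} checks this hypothesis for real solutions and for $d\geq3$. Theorem~\ref{thm:heat} is proved in Section~\ref{sec:heat}. Section~\ref{sec:nls} treats complex solutions in the plane and proves Theorem~\ref{thm:nls}. Section~\ref{sec:systems} extends the result to other exponents and to systems.

\section{Functional analytic setting}\label{sec:prelim}

Both examples will be written as
\begin{equation}\label{eq:P}
Hu+K(x)|u|^{p-1}u=\lambda u,\qquad u:\R^d\to\R^N,\qquad H=-\Delta+|x|^2.
\end{equation}
Here $p>1$, $\lambda\in\R$, and $K$ is a smooth positive radial function, bounded together with its derivatives. Complex solutions correspond to $N=2$. The equation is invariant under $u\mapsto Mu\circ R$ for $(M,R)\in O(N)\times O(d)$.

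\subsection{Properties of the operator $H$}

\begin{notation}
From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^d)$ without weight. Scalar operators act on maps componentwise, and $\langle Hf,f\rangle$ is understood as a quadratic form.
\end{notation}

The form domain of $H$ is $\Sigma=\{f\in H^1(\R^d;\R)\mid |x|f\in L^2\}$, which embeds compactly in $L^2$. The eigenvalues of $H$ are $d+2n$ for $n\geq0$, and the eigenfunctions are polynomials times $e^{-|x|^2/2}$. The first two eigenspaces have the orthonormal bases
\[
\psi_0=\pi^{-d/4}e^{-|x|^2/2}\qquad\text{and}\qquad\psi_j=\sqrt2\,x_j\psi_0,\quad 1\leq j\leq d.
\]
Let $\V=\Span\{\psi_0,\dots,\psi_d\}$ and let $\Pi$ be the orthogonal projection onto $\V$. It commutes with the action of $O(d)$, and
\begin{equation}\label{eq:gap}
\langle Hf,f\rangle\geq(d+4)\|f\|^2\qquad\text{for all $f\in\Sigma$ with $\Pi f=0$.}
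\end{equation}
We will often use the following standard fact~\cite[Section XIII.12]{RS4}. If $W$ is a bounded real function, the lowest eigenvalue of $H+W$ is simple and has a positive eigenfunction, so it is the only eigenvalue with an eigenfunction of constant sign. The same holds in a half-space with Dirichlet condition.

\begin{defn}
For $1\leq k\leq d$, a \emph{$k$-plane} is a subspace $T\subset\V$ of dimension $k$. Its \emph{angle} $\alpha(T)\in[0,\pi/2]$ is defined by $\sin\alpha(T)=\|\Pi_T\psi_0\|$, where $\Pi_T$ is the orthogonal projection onto $T$.
\end{defn}

\begin{lem}\label{lem:angle}
Every $k$-plane of angle $\alpha$ is mapped by an element of $O(d)$ onto
\[
T_\alpha=\Span\{\sin\alpha\,\psi_0+\cos\alpha\,\psi_1,\ \psi_2,\dots,\psi_k\}.
\]
\end{lem}

\begin{proof}
The plane contains $k-1$ orthonormal vectors $f_2,\dots,f_k$ orthogonal to $\psi_0$. Complete them into an orthonormal basis of the plane. Up to sign, the last vector is $\sin\alpha\,\psi_0+\cos\alpha\,f_1$, where $f_1,\dots,f_k$ are orthonormal in $\Span\{\psi_1,\dots,\psi_d\}$. The group $O(d)$ acts on the latter space as it does on $\R^d$, so one of its elements sends each $f_j$ to $\psi_j$.
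\end{proof}

\subsection{Spaces, energy and regularity}

A \emph{solution} of~\eqref{eq:P} is a map $u\in\Sigma^N\cap L^p_{\mathrm{loc}}$ which satisfies the equation in the sense of distributions.

\begin{lem}\label{lem:reg}
Every solution $u$ is of class $\mathcal C^3$, and $|\partial^\beta u(x)|\leq Ce^{-|x|^2/8}$ for $|\beta|\leq3$.
\end{lem}

\begin{proof}
By Kato's inequality~\cite[Theorem X.27]{RS2}, the absolute value $z\in\Sigma$ of a component of $u$ satisfies $Hz\leq\lambda z$ weakly. Since $e^{-tH}$ preserves positivity, $z\leq e^{\lambda t}e^{-tH}z$. By Mehler's formula, the kernel $e^{-tH}(x,\cdot)$ has $L^2$-norm $C_te^{-\tanh(2t)|x|^2/2}$. Taking $t=1$ gives $|u|\leq Ce^{-|x|^2/4}$. The map $y\mapsto|y|^{p-1}y$ has a locally H\"older continuous derivative. Interior $W^{2,r}$ and Schauder estimates on unit balls therefore give the remaining claims.
\end{proof}

On the reflexive Banach space $\X_N=\Sigma^N\cap L^{p+1}(K\,\mathrm dx)$, which contains every solution, we consider the $\mathcal C^1$ energy
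\[
E(w)=\langle(H-\lambda)w,w\rangle+\frac{2}{p+1}\int_{\R^d}K|w|^{p+1}.
\]
Its critical points are the solutions of~\eqref{eq:P}.

\begin{lem}\label{lem:min}
$E$ attains its minimum on every non-empty, sequentially weakly closed subset of $\X_N$.
\end{lem}

\begin{proof}
Outside a large ball, $|x|^2-\lambda\geq1+|x|^2/2$. On that ball $K$ is bounded below, so any multiple of $|w|^2$ is at most $\frac{1}{p+1}K|w|^{p+1}$ plus a constant. Hence $E$ is coercive. It is weakly lower semicontinuous because $\Sigma$ embeds compactly in $L^2$.
\end{proof}

To a solution $u$ we associate a scalar operator $B_u$ and the linearised operator $L_u$:
\[
B_u=H-\lambda+K|u|^{p-1},\qquad L_uh=B_uh+(p-1)K|u|^{p-3}(u\cdot h)u,
\]
where the last term is set to $0$ at the zeros of $u$. Both are bounded perturbations of $H$. The components of $u$ lie in $\ker B_u$. In particular,
\begin{equation}\label{eq:below}
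\langle Hu,u\rangle<\lambda\|u\|^2\qquad\text{if $u\neq0$,}
\end{equation}
so non-zero solutions exist only for $\lambda>d$. For $h\in\X_N$, dominated convergence gives
\begin{equation}\label{eq:taylor}
E(u+\tau h)=E(u)+\tau^2\langle L_uh,h\rangle+o(\tau^2).
\end{equation}
We say that $u$ is \emph{unstable} if $L_u$ has a negative eigenvalue. By density, this means that $\langle L_uh,h\rangle<0$ for some $h\in\X_N$. A local minimiser of $E$ is never unstable.

Finally, let $G(a)=\frac{2}{p+1}a^{(p+1)/2}$ and $D(a,b)=G(a)-G(b)-G'(b)(a-b)$ for $a,b\geq0$. By strict convexity, $D(a,b)>0$ unless $a=b$. Since $\langle B_uu,u\rangle=0$, we have
\begin{equation}\label{eq:convex}
E(w)-E(u)=\langle B_uw,w\rangle+\int_{\R^d}K\,D(|w|^2,|u|^2)\qquad\text{for all $w\in\X_N$.}
\end{equation}

\subsection{The symmetric solutions}

For $1\leq k\leq d$, write $x=(x',x'')\in\R^k\times\R^{d-k}$. A map $w\in\X_k$ is \emph{equivariant} if $w(Rx',R'x'')=Rw(x',x'')$ for all $(R,R')\in O(k)\times O(d-k)$. Equivalently, $w=f(|x'|,|x''|)\,x'/|x'|$ for a real function $f$.

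\begin{lem}\label{lem:exist}
The following solutions of~\eqref{eq:P} exist.
\begin{itemize}
\item[(i)] If $\lambda>d$, there is a unique positive solution $U_0\in\X_1$. It is radial.
\item[(ii)] If $\lambda>d+2$ and $1\leq k\leq d$, there is a unique equivariant solution $U_k\in\X_k$ with $f>0$ for $x'\neq0$. It satisfies $\Pi U_k=c_k(\psi_1,\dots,\psi_k)$ with $c_k>0$.
\item[(iii)] If $\lambda>d+4$, there is a non-zero solution $u\in\X_1$ with $\Pi u=0$.
\end{itemize}
\end{lem}

\begin{proof}
We minimise $E$ on $\X_1$ in case (i), on the equivariant maps in case (ii), and on the functions which are odd in $x_1$ and odd in $x_2$ in case (iii). The minimum is negative, as is seen on a small multiple of $\psi_0$, of $(\psi_1,\dots,\psi_k)$ or of $x_1x_2\psi_0$ respectively. By the principle of symmetric criticality for compact groups~\cite{Pa}, the minimiser is a non-zero solution. This proves (iii).

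In case (i) we may replace the minimiser by its absolute value, which is positive by the strong maximum principle. For any positive solution $u$ we have $B_u\geq0$. By~\eqref{eq:convex}, $u$ is then a minimiser, and every minimiser has modulus $u$. This gives uniqueness, and hence radial symmetry.

In case (ii) we may replace $f$ by $|f|$. The $i$-th component of the minimiser is then positive on $\{x_i>0\}$, again by the strong maximum principle. For any equivariant solution $u$ with this property, $u_i$ is a positive Dirichlet eigenfunction of $B_u$ in that half-space, so $B_u\geq0$ on functions odd in $x_i$. The $i$-th component of an equivariant map is odd in $x_i$ and even in the other variables. Thus~\eqref{eq:convex} gives uniqueness as before. The formula for $\Pi U_k$ follows from these parities, equivariance and $f>0$.
\end{proof}

\subsection{The classification theorem}

For $w\in\X_N$, let $S(w)=\Span\{\Pi w_1,\dots,\Pi w_N\}\subset\V$. We call $\dim S(w)$ the \emph{rank} of $w$.

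\begin{lem}\label{lem:plane}
Let $\lambda\leq d+4$ and let $u\in\X_N$ be a non-zero solution.
\begin{itemize}
\item[(i)] If $f\in\Sigma\setminus\{0\}$ and $\Pi f=0$, then $\langle B_uf,f\rangle>0$.
\item[(ii)] The rank of $u$ is the dimension of the subspace of $\R^N$ spanned by the values of $u$. It lies between $1$ and $d$.
\item[(iii)] If $w\in\X_N$ and $S(w)\subset S(u)$, then $E(w)\geq E(u)$. In case of equality, $|w|=|u|$ and $w=Mu$ for a constant matrix $M$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By~\eqref{eq:gap}, both terms of $\langle(H-\lambda)f,f\rangle+\int K|u|^{p-1}f^2$ are nonnegative. If the first vanishes, $f$ is an eigenfunction of $H$. It is then non-zero almost everywhere, and the second term is positive.

(ii) By (i), $\Pi$ is injective on $\ker B_u$. The rank is therefore the dimension of the span of the components of $u$, which equals that of the span of its values. If it were $d+1$, every element of $\Sigma$ would be the sum of an element of $\ker B_u$ and an element of $\ker\Pi$. Then $B_u\geq0$ by (i), and its lowest eigenvalue $0$ would not be simple.

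(iii) We can write $w=Mu+f$ with $\Pi f=0$. Then $\langle B_uw,w\rangle=\langle B_uf,f\rangle$, and we conclude with (i) and~\eqref{eq:convex}.
\end{proof}

For $1\leq k\leq d$ and fixed $p$, $\lambda$, $K$, we introduce the hypothesis
\begin{equation}\label{eq:I}
\text{every non-radial solution of~\eqref{eq:P} in $\X_k$ is unstable.}\tag{I$_k$}
\end{equation}

\begin{thm}\label{thm:class}
Let $\lambda\leq d+4$, let $u\in\X_N$ be a solution of rank $k\geq1$, and assume~\eqref{eq:I}. Then there is a linear isometry $J:\R^k\to\R^N$ such that
\begin{itemize}
\item either $k=1$, $\lambda>d$ and $u=JU_0$,
\item or $\lambda>d+2$ and $u=JU_k\circ R$ for some $R\in O(d)$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:plane}(ii) we may assume that $N=k\leq d$. If $u$ is radial, then $S(u)=\R\psi_0=S(U_0)$, where $U_0$ exists by~\eqref{eq:below}. Applying Lemma~\ref{lem:plane}(iii) to both solutions gives $E(u)=E(U_0)$, and then $u=\pm U_0$.

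Assume now that $u$ is not radial, and let $\alpha_*=\alpha(S(u))$. By Lemma~\ref{lem:angle} we may assume that $S(u)=T_{\alpha_*}$. We claim that $\alpha_*=0$. Suppose that $\alpha_*>0$, and consider
\[
\mathcal A=\{w\in\X_k\mid S(w)\subset T\text{ for some $k$-plane $T$ with }\alpha(T)\leq\alpha_*\}.
\]
These planes form a compact set and $\Pi$ has finite rank, so $\mathcal A$ is sequentially weakly closed. Let $w_*$ minimise $E$ on $\mathcal A$. By Lemmas~\ref{lem:angle} and~\ref{lem:plane}(iii), and the invariance of $E$ under $O(d)$,
\begin{equation}\label{eq:wall}
E(w)\geq E(u)\qquad\text{whenever $S(w)$ lies in a $k$-plane of angle exactly $\alpha_*$.}
\end{equation}
The maps of rank $k$ form an open subset of $\X_k$. On this set $\sin^2\alpha(S(w))$ is a smooth function of $\Pi w$. Hence $a(w):=\alpha(S(w))$ is continuous, and smooth where $0<a<\pi/2$.

\emph{Step 1: $E(w_*)<E(u)$.} By~\eqref{eq:I}, the set of $h\in\X_k$ with $\langle L_uh,h\rangle<0$ is non-empty. It is also open and invariant under $h\mapsto-h$. By~\eqref{eq:taylor}, it suffices to find $h$ in this set such that $u+\tau h\in\mathcal A$ for small $\tau>0$. If $\alpha_*=\pi/2$, any $h$ will do. If $\alpha_*<\pi/2$, let $\mathcal R_\tau$ be the rotation of $\V$ by the angle $\tau$ in the plane $\Span\{\psi_1,\psi_0\}$, from $\psi_1$ towards $\psi_0$. Along the curve $u+(\mathcal R_\tau-I)\Pi u$ we have $a=\alpha_*+\tau$, so the differential $a'(u)$ is not zero. We can therefore choose $h$ with $a'(u)h<0$.

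\emph{Step 2: $w_*$ has rank $k$ and $a(w_*)<\alpha_*$.} Let $T\supset S(w_*)$ be a $k$-plane with $\alpha(T)\leq\alpha_*$. If the rank of $w_*$ is less than $k$, choose a subspace $T'$ of dimension $k-1$ with $S(w_*)\subset T'\subset T$. Consider the planes $T'\oplus\R e$, where $e$ is a unit vector of $\V$ orthogonal to $T'$. These vectors form a sphere of dimension $d+1-k\geq1$, which is connected. One of the planes is $T$, and one of them contains $\psi_0$ and so has angle $\pi/2$. Hence one of them has angle $\alpha_*$, which contradicts~\eqref{eq:wall} and Step~1. Thus $S(w_*)=T$, and $\alpha(T)\neq\alpha_*$ for the same reason.

\emph{Step 3: contradiction.} By Step~2, $w_*$ is an interior point of $\mathcal A$. It is therefore a local minimiser of $E$ in $\X_k$, and so a solution which is not unstable. It is not radial, since a radial map of positive rank has angle $\pi/2$. This contradicts~\eqref{eq:I}.

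We have shown that $S(u)=\Span\{\psi_1,\dots,\psi_k\}$. The components of $u$ are then orthogonal to $\psi_0$, and~\eqref{eq:below} gives $\lambda>d+2$. Thus $U_k$ exists and $S(U_k)=S(u)$. By Lemma~\ref{lem:plane}(iii), the two solutions have the same energy, and $u=MU_k$ with $|MU_k|=|U_k|$. This means that $|Mx'|=|x'|$ for all $x'\in\R^k$, so $M\in O(k)$.
\end{proof}

\subsection{Non-degeneracy and Morse indices}

\begin{thm}\label{thm:index}
Regard $U_0$ and the $U_k$ with $k\leq N$ as elements of $\X_N$, by adding zero components.
\begin{itemize}
\item[(i)] If $\lambda>d$, then $U_0$ is non-degenerate and has Morse index $0$.
\item[(ii)] If $d+2<\lambda\leq d+4$, $1\leq k\leq\min\{d,N\}$ and~\eqref{eq:I} holds, then $U_k$ is non-degenerate and has Morse index $k+(N-k)(d+1-k)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The operator $B_{U_0}$ is nonnegative with kernel $\R U_0$. The linearised operator acts as $B_{U_0}+(p-1)KU_0^{p-1}>0$ on the first component, and as $B_{U_0}$ on the others.

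(ii) Write $U=U_k$ and $B=B_U$, and let $L$ be the linearised operator at $U$ for $\R^k$-valued maps. The full linearised operator is the direct sum of $L$ and $N-k$ copies of $B$.

We begin with $L$. For $i\leq k<j\leq d$, the map $\rho_{ij}=(x_j\partial_i-x_i\partial_j)U$ lies in $\ker L$, and $\Pi\rho_{ij}=c_k\psi_je_i$, where $e_1,\dots,e_k$ is the standard basis of $\R^k$. Let $\ell(h)=\int h\psi_0\in\R^k$ and $Z=\{h\in\Sigma^k\mid\ell(h)=0\}$. Every $h\in Z$ can be written as $h=MU+f+\sum b_{ij}\rho_{ij}$ with $\Pi f=0$, and then
\[
\langle Lh,h\rangle=\langle Bf,f\rangle+(p-1)\int K|U|^{p-3}\big(U\cdot(MU+f)\big)^2\geq0.
\]
By Lemma~\ref{lem:plane}(i), equality forces $f=0$, and then $M$ is skew-symmetric. In that case $h$ is tangent to the orbit of $U$.

Let $\mathcal N$ be the sum of the negative eigenspaces of $L$. It is non-trivial by~\eqref{eq:I}, and $\ell$ is injective on it because $L\geq0$ on $Z$. For $R\in O(k)$, the transformation $h\mapsto Rh(R^{-1}x',x'')$ commutes with $L$ and changes $\ell(h)$ into $R\ell(h)$. So $\ell(\mathcal N)$ is a non-zero $O(k)$-invariant subspace of $\R^k$, and must equal $\R^k$. Hence $\dim\mathcal N=k$ and $\Sigma^k=\mathcal N\oplus Z$. If $h=n+z\in\ker L$ with $n\in\mathcal N$ and $z\in Z$, then $\langle Ln,n\rangle=\langle Lz,z\rangle\geq0$. Thus $n=0$, and $h$ is tangent to the orbit.

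We turn to $B$. Its kernel contains the $k$ components of $U$, which change sign. Its lowest eigenvalue is therefore negative, with an eigenfunction $g_0$ which is even in each variable. For $j>k$, the function $|U|$ vanishes exactly on $\{x'=0\}$, so it is not invariant under the rotations of the $(x_1,x_j)$-plane. Thus $U\cdot\rho_{1j}\not\equiv0$, and
\[
\langle B\rho_{1j},\rho_{1j}\rangle=-(p-1)\int K|U|^{p-3}(U\cdot\rho_{1j})^2<0.
\]
Some component $g_j$ of $\rho_{1j}$ then satisfies $\langle Bg_j,g_j\rangle<0$. It is odd in $x_j$ and even in the other variables of $x''$. By parity, $B$ is negative definite on $\Span\{g_0,g_{k+1},\dots,g_d\}$. By Lemma~\ref{lem:plane}(i), $B$ has at most $d+1$ nonpositive eigenvalues. It therefore has exactly $d+1-k$ negative ones, and its kernel is spanned by the components of $U$. The corresponding directions in $\X_N$ are generated by rotations of $\R^N$.
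\end{proof}

\section{Handling non-radial solutions via vector fields}\label{sec:fields}

We now check~\eqref{eq:I} in two cases, by differentiating the solution along vector fields tangent to the spheres $\{|x|=r\}$. In this section $p$, $\lambda$ and $K$ are arbitrary. The first lemma is classical.

\begin{lem}\label{lem:scalar}
Every non-radial solution $u\in\X_1$ is unstable.
\end{lem}

\begin{proof}
For some $i\neq j$, the function $(x_j\partial_i-x_i\partial_j)u$ is a non-zero element of $\ker L_u$. It has integral zero, so it changes sign. Hence $0$ is not the lowest eigenvalue of the scalar operator $L_u$.
\end{proof}

For systems, the lowest eigenfunction has no sign and this argument fails. We replace rotations by conformal vector fields.

\begin{lem}\label{lem:conformal}
If $d\geq3$, every non-radial solution $u\in\X_N$ is unstable.
\end{lem}

\begin{proof}
Write $x=r\sigma$ with $\sigma\in\Sp^{d-1}$, and let $\nabla_\Sp$ and $\Delta_\Sp$ be the gradient and the Laplacian on the sphere. Define
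\[
X_j=\nabla_\Sp\sigma_j\cdot\nabla_\Sp=|x|\,\partial_j-\frac{x_j}{|x|}\,x\cdot\nabla,\qquad1\leq j\leq d.
\]
Then $\sum_j\sigma_jX_j=0$ and $\sum_j|X_ju|^2=|\nabla_\Sp u|^2$. On $\Sp^{d-1}$ we have $\Delta_\Sp\sigma_j=-(d-1)\sigma_j$, the Hessian of $\sigma_j$ is $-\sigma_j$ times the metric, and the Ricci tensor is $d-2$ times the metric. The polarised Bochner formula thus gives
\begin{align*}
\Delta_\Sp X_jf&=X_j\Delta_\Sp f-(d-1)X_jf-2\sigma_j\Delta_\Sp f+2(d-2)X_jf\\
&=X_j\Delta_\Sp f-2\sigma_j\Delta_\Sp f+(d-3)X_jf.
\end{align*}
The field $X_j$ commutes with $\partial_r$ and with multiplication by radial functions. Applying it to~\eqref{eq:P}, we get
\begin{equation}\label{eq:LX}
L_u(X_ju)=\frac{1}{r^2}\big(2\sigma_j\Delta_\Sp u-(d-3)X_ju\big)\qquad\text{for $x\neq0$.}
\end{equation}
By Lemma~\ref{lem:reg}, $X_ju$ is Lipschitz and belongs to $\X_N$, and the right-hand side is $O(1/r)$ near the origin. So~\eqref{eq:LX} holds weakly on $\R^d$. Testing against $X_ju$ and summing yields
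\[
\sum_{j=1}^d\langle L_uX_ju,X_ju\rangle=-(d-3)\int_{\R^d}\frac{|\nabla_\Sp u|^2}{r^2}.
\]
This proves the lemma for $d\geq4$. If $d=3$ and $L_u\geq0$, each term of the sum vanishes, so $L_uX_ju=0$ for all $j$. Then~\eqref{eq:LX} gives $\Delta_\Sp u=0$, and $u$ is radial.
\end{proof}

\section{The heat equation with absorption}\label{sec:heat}

The substitution $u(x)=e^{-|x|^2/8}w(x/2)$ identifies $H^1(\mu)$ with $\Sigma$ (see~\cite{EK} or~\cite[Sections 2.3 and 5]{BC}), and
\[
\cL u(x)=\tfrac14e^{-|x|^2/8}\big((H+d)w\big)(x/2).
\]
Hence $u$ solves~\eqref{eq:heat} if and only if $w$ solves~\eqref{eq:P} with
\[
N=1,\qquad K(x)=4e^{-(p-1)|x|^2/2},\qquad\lambda=\frac{4}{p-1}-d.
\]
The same substitution conjugates the linearised operators, up to the factor $4$.

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
For $n\in\{0,1,2\}$, the inequality $\lambda>d+2n$ is equivalent to $p<1+\frac{2}{d+n}$. Hypothesis (I$_1$) holds by Lemma~\ref{lem:scalar}. Let $u_0$ and $u_1$ correspond to $U_0$ and $U_1$. The list follows from Lemma~\ref{lem:exist} and Theorem~\ref{thm:class}, since $\pm U_1\circ R$ is a rotation of $U_1$ for every $R\in O(d)$. Theorem~\ref{thm:index} gives the non-degeneracy and the indices. If $p<1+\frac{2}{d+2}$, Lemma~\ref{lem:exist}(iii) provides a non-zero solution with $\Pi w=0$, whereas $\Pi w\neq0$ on both families.
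\end{proof}

\begin{rmk}
For $d=2$, non-radial profiles exist exactly when $p<5/3$, and they form a single circle exactly when $3/2\leq p<5/3$. The exponent of~\cite[Theorem 1]{BC} is thus the smallest one for which the positive profile and its opposite are the only non-zero solutions.
\end{rmk}

\section{Self-similar solutions of the defocusing Schr\"odinger equation}\label{sec:nls}

Setting $u(x)=2^{d/4}\varphi(2x)$ and identifying $\mathbb C$ with $\R^2$ turns~\eqref{eq:nls} into~\eqref{eq:P} with
\begin{equation}\label{eq:dict}
N=2,\qquad K\equiv1,\qquad p=1+\frac4d,\qquad\lambda=-2\omega.
\end{equation}
After Section~\ref{sec:fields}, it remains to prove (I$_2$) for $d=2$. This is the only place where we use more about the potential $|x|^2$ than its symmetry, its growth and its first eigenspaces.

\subsection{Bounds for the ground state in the plane}

In this subsection and the next, $d=2$, $K\equiv1$, $\lambda>2$, and $p>1$ is arbitrary. We set $q=(p-1)/2$ and $Q=U_0$. Being positive, $Q$ is smooth. Being also radial, it is a smooth function of $s=|x|^2\in[0,\infty)$. Primes denote derivatives with respect to $s$. Let
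\[
\kappa=-2Q'/Q,\qquad P=Q^{p-1},\qquad\text{so that}\qquad\nabla Q=-\kappa Qx,\qquad P'=-q\kappa P.
\]
The equation for $Q$ and its derivative read
\begin{align}
2s\kappa'+2\kappa-s\kappa^2&=\lambda-s-P,\label{eq:ric}\\
2s\kappa''+(4-2s\kappa)\kappa'&=\kappa^2-1+q\kappa P=:\xi.\label{eq:ric2}
\end{align}

\begin{lem}\label{lem:kappa}
On $[0,\infty)$ we have $\kappa>0$ and $\kappa'\geq0$, and $\kappa$, $\kappa'$, $\kappa''$ are bounded. If $(p-1)\lambda\leq18$, then also
\[
\gamma:=\kappa+qs\kappa^2-qs\kappa'>0.
\]
\end{lem}

\begin{proof}
\emph{Positivity.} The scalar operator $L_Q$ is positive definite by Theorem~\ref{thm:index}(i), and $L_Q\partial_1Q=-2x_1Q$. Let $z$ be the positive part of $\partial_1Q$ on $\{x_1>0\}$, extended by zero. Then $z\in\Sigma$ and $\langle L_Qz,z\rangle=-2\int x_1Qz\leq0$. So $z=0$, that is, $\kappa\geq0$. At a zero of $\kappa$, Eq.~\eqref{eq:ric2} would give $2s\kappa''+4\kappa'=-1$. This is impossible at a minimum point, whether $s>0$ or $s=0$.

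\emph{Monotonicity.} The function $Y=s^2Q^2\kappa'=2s^2(Q'^2-QQ'')$ vanishes at $0$, and tends to $0$ at infinity by Lemma~\ref{lem:reg}. By~\eqref{eq:ric2}, $Y'=\frac s2Q^2\xi$. Suppose that $\{Y<0\}$ has a connected component $I$. Since $Y$ tends to $0$ at both ends of $I$, there are $s_1<s_2$ in $I$ with $\xi(s_1)<0<\xi(s_2)$. But on $I$,
\[
\xi'=(2\kappa+qP)\kappa'-q^2\kappa^2P<0,
\]
which is a contradiction.

\emph{Boundedness.} If $\kappa$ reached the value $2$, then $\kappa\geq2$ from that point on. As $P$ is bounded, \eqref{eq:ric} would give $\kappa'\geq\kappa^2/4$ for all large $s$, and $\kappa$ would blow up at a finite $s$. Thus $\kappa<2$. The bounds on $\kappa'$ and $\kappa''$ follow from~\eqref{eq:ric} and~\eqref{eq:ric2}.

\emph{The sign of $\gamma$.} By~\eqref{eq:ric}, $\gamma=\frac q2\Gamma$ with
\[
\Gamma=s\kappa^2+\Big(2+\frac2q\Big)\kappa+P+s-\lambda,\qquad\Gamma'=1+\kappa^2+\Big(2s\kappa+2+\frac2q\Big)\kappa'-q\kappa P.
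\]
We have $\gamma(0)=\kappa(0)>0$. Suppose that $\gamma$ has a first zero $s>0$, so that $\Gamma'(s)\leq0$. At this point,
\[
\kappa'=\kappa^2+\frac{\kappa}{qs},\qquad P=\lambda-s-s\kappa^2-\Big(2+\frac2q\Big)\kappa.
\]
Substituting these values gives
\[
\Gamma'=1+\Big(5+\frac4q+2q\Big)\kappa^2+\Big(qs+\frac{2(q+1)}{q^2s}-q\lambda\Big)\kappa+(2+q)s\kappa^3.
\]
By the arithmetic--geometric mean inequality,
\[
5+\frac4q+2q\geq5+4\sqrt2>10,\qquad1+10\kappa^2\geq2\sqrt{10}\,\kappa,\qquad qs+\frac{2(q+1)}{q^2s}>2\sqrt2.
\]
Therefore $\Gamma'>(2\sqrt{10}+2\sqrt2-q\lambda)\kappa$. Since $q\lambda\leq9<2\sqrt{10}+2\sqrt2$, we get $\Gamma'(s)>0$, a contradiction.
\end{proof}

\subsection{Instability in the plane}

\begin{lem}\label{lem:planar}
Let $d=2$, $K\equiv1$ and $(p-1)\lambda\leq18$. Then every non-radial solution $u\in\X_N$ is unstable.
\end{lem}

\begin{proof}
By~\eqref{eq:below}, $\lambda>2$, so $Q$ exists. Let $v=u/Q$, $\chi=\kappa x$ and
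\[
h_j=Q\,\partial_jv=\partial_ju+\chi_ju,\qquad j=1,2.
\]
By Lemmas~\ref{lem:reg} and~\ref{lem:kappa}, $Q\,\partial^\beta v$ has Gaussian decay for $|\beta|\leq3$. This shows that $h_j\in\X_N$ and justifies the integrations by parts below. Set
\[
\Delta_Q=Q^{-2}\dv(Q^2\nabla\,\cdot\,)=\Delta-2\chi\cdot\nabla,\qquad F(y)=(1-|y|^{p-1})y,
\]
and let $\mathrm dF$ be the differential of $F$. The equations for $u$ and $Q$ give
\[
-\Delta_Qv=PF(v),\qquad L_u(Qw)=Q\big(-\Delta_Qw-P\,\mathrm dF(v)w\big).
\]
We differentiate the first identity and use $(\partial_jP)F(v)=-2q\chi_jPF(v)=2q\chi_j\Delta_Qv$. This yields
\[
L_uh_j=Q\big(-2\,\partial_j\chi\cdot\nabla v+2q\chi_j\Delta_Qv\big).
\]
With $A=\sum_{i,j}\partial_j\chi_i\,\partial_iv\cdot\partial_jv=\kappa|\nabla v|^2+2\kappa'|x\cdot\nabla v|^2$, we obtain
\begin{align*}
\sum_{j=1}^2\langle L_uh_j,h_j\rangle&=-2\int Q^2A+2q\int(\chi\cdot\nabla v)\cdot\dv(Q^2\nabla v)\\
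&=-2(1+q)\int Q^2A+q\int\dv(Q^2\chi)\,|\nabla v|^2.
\end{align*}
Since $\dv(Q^2\chi)=2Q^2(\kappa+s\kappa'-s\kappa^2)$, this becomes
\[
\sum_{j=1}^2\langle L_uh_j,h_j\rangle=-2\int_{\R^2}Q^2\Big(\gamma\,|\nabla v|^2+2(1+q)\kappa'\,|x\cdot\nabla v|^2\Big).
\]
The map $v$ is not constant, so the right-hand side is negative by Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:nls}]
We use~\eqref{eq:dict}, under which $\omega\geq-\frac{d+4}{2}$ means $\lambda\leq d+4$. Non-zero solutions have rank $1$ or $2$. Hypothesis (I$_1$) holds by Lemma~\ref{lem:scalar}. Hypothesis (I$_2$) holds by Lemma~\ref{lem:conformal} if $d\geq3$, and by Lemma~\ref{lem:planar} if $d=2$, since then $(p-1)\lambda\leq12$.

Let $\varphi_k$ correspond to $U_k$. A linear isometry from $\R$ or $\mathbb C$ into $\mathbb C$ is multiplication by some $e^{i\theta}$, possibly composed with conjugation. Conjugating $\varphi_2$ has the same effect as the reflection $x_2\mapsto-x_2$. The list thus follows from Lemma~\ref{lem:exist} and Theorem~\ref{thm:class}. Theorem~\ref{thm:index} with $N=2$ gives the non-degeneracy and the indices $0$, $d+1$ and $2$. The last assertion follows from Lemma~\ref{lem:exist}, as in the proof of Theorem~\ref{thm:heat}.
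\end{proof}

For $d=2$ and $\omega=-5/2$, Breden and Chu~\cite[Theorem 2 and Section 5]{BC} give an explicit function $\bar\varphi$ and prove that~\eqref{eq:nls} has a real non-radial solution $\varphi^\star$ with $\|\varphi^\star-\bar\varphi\|_{H^2(\R^2)}\leq3.8\times10^{-8}$. Their enclosure now applies to all such solutions.

\begin{cor}\label{cor:enclosure}
Let $d=2$ and $\omega=-5/2$. For every real non-radial solution $\varphi$ of Eq.~\eqref{eq:nls}, there is a rotation $R$ such that $\varphi\circ R=\varphi^\star$. In particular,
\[
\|\varphi\circ R-\bar\varphi\|_{H^2(\R^2)}\leq3.8\times10^{-8}.
\]
\end{cor}

\begin{proof}
We have $-3\leq\omega<-2$. No member of the vortex family is real, so by Theorem~\ref{thm:nls} both $\varphi$ and $\varphi^\star$ are rotations of $\varphi_1$.
\end{proof}

\section{Other exponents and systems}\label{sec:systems}

With $K\equiv1$ and $p=3$, Eq.~\eqref{eq:P} is the stationary Gross--Pitaevskii equation in an isotropic harmonic trap when $N=2$, and a system of such equations with equal coupling constants for larger even $N$. The following statement covers these in every dimension $d\geq2$.

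\begin{thm}\label{thm:general}
Let $d\geq2$, $p>1$ and $\lambda\leq d+4$, and assume one of the following:
\[
\text{(a) } N=1;\qquad\text{(b) } d\geq3;\qquad\text{(c) } d=2,\ K\equiv1\text{ and }p\leq4.
\]
Then the non-zero solutions of Eq.~\eqref{eq:P} are the maps $JU_0$ if $\lambda>d$, and the maps $JU_k\circ R$ with $1\leq k\leq\min\{d,N\}$ if $\lambda>d+2$. Here $J$ is any linear isometry into $\R^N$ and $R\in O(d)$. They are non-degenerate, with Morse indices $0$ and $k+(N-k)(d+1-k)$ respectively. The list is incomplete for every $\lambda>d+4$.
\end{thm}

\begin{proof}
Hypothesis~\eqref{eq:I} holds for $1\leq k\leq\min\{d,N\}$, by Lemma~\ref{lem:scalar} in case (a), Lemma~\ref{lem:conformal} in case (b) and Lemma~\ref{lem:planar} in case (c), where $(p-1)\lambda\leq18$. We conclude with Lemma~\ref{lem:exist} and Theorems~\ref{thm:class} and~\ref{thm:index}.
\end{proof}

\begin{rmk}
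We leave two questions open. The first is whether the bound $p\leq4$ in case (c) can be removed. It is only used for the sign of $\gamma$ in Lemma~\ref{lem:kappa}, and it does not affect Theorems~\ref{thm:heat} and~\ref{thm:nls}. The second is whether the dipole, as a real solution, remains non-degenerate with Morse index one for all $\lambda>d+4$. Our proof of Lemma~\ref{lem:plane} does not apply in that range.
\end{rmk}

\end{document}
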